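\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,mathrsfs,cite}

\numberwithin{equation}{section}
\renewcommand{\theequation}{\arabic{section}.\arabic{equation}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\renewcommand{\thetheorem}{\arabic{section}.\arabic{theorem}}
\renewcommand{\theproposition}{\arabic{section}.\arabic{proposition}}
\renewcommand{\thelemma}{\arabic{section}.\arabic{lemma}}
\renewcommand{\thecorollary}{\arabic{section}.\arabic{corollary}}
\renewcommand{\thedefinition}{\arabic{section}.\arabic{definition}}
\renewcommand{\theexample}{\arabic{section}.\arabic{example}}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\FF}{\mathbb{F}_2}
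\newcommand{\rK}{r_{\mathrm{K}}}
\newcommand{\CS}{C_{\mathrm{S}}}
\newcommand{\wmin}{w_{\min}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\sU}{\mathsf{U}}
\newcommand{\sX}{\mathsf{X}}
\newcommand{\sY}{\mathsf{Y}}
\newcommand{\sZ}{\mathsf{Z}}

\title{A Short Proof of the Secret Key Rate Region for Minimally Connected Hypergraphical Sources}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper gives a short proof of the theorem of Zhou and Chan that determines the achievable secret key rate and individual discussion rates for minimally connected hypergraphical sources. Each user is assigned the vector space of pairwise sums of the edges that it observes. A dimension count shows that the span of these spaces is a direct sum over the fundamental partition. A Hall-type induction then selects the public messages for any rate tuple in the region, and an entropy calculation gives the converse. The resulting protocol has zero error and perfect secrecy at every block length, and it meets every integer rate tuple of the region with a single sample.
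\end{abstract}

\section{Introduction}

We revisit secret key generation in the multiterminal source model~\cite{CN04}. Several users hold correlated observations and talk over a public channel, aiming for a common key about which the conversation reveals nothing. The best key rate is known when there is no limit on talking~\cite{CN04}. When each user has a budget, the trade-off between the key rate and the budgets is known for few sources.

Limits on the discussion rate were introduced in~\cite{CN00}, and interactive discussion between two users was analyzed in~\cite{Tyagi,LCV}. For more users, explicit answers have come mostly from the pairwise independent network (PIN) model~\cite{NYBNR,NN} and its extension to hypergraphs~\cite{CZ}. In~\cite{CH}, the number of linear transmissions needed for a key was determined for a single sample of a hypergraphical source. In~\cite{CMKZ}, a general outer bound on the rate region was derived and shown to be exact for a PIN on a tree. Zhou and Chan~\cite{ZC} then found the whole region for every minimally connected hypergraph. Later, \cite{Chan19} settled all hypergraphical sources under a constraint on the total rate, and~\cite{MCS} constructed capacity-achieving perfect keys for some uniform hypergraphs. For the individual rates on minimally connected hypergraphs, we know of no proof other than that of~\cite{ZC}.

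That proof has several stages. It merges the parts of the fundamental partition to obtain a hypertree, studies the vertex degrees around each part, and shows that a count of connected components is supermodular. It then lists the extreme points of the resulting contra-polymatroids using~\cite{Edmonds}, builds a protocol for each extreme point, verifies that its messages are independent, and finishes by time sharing. It also draws on the formula for the secrecy capacity, a structure theorem for the fundamental partition, and the outer bound of~\cite{CMKZ}.

In this paper, achievability is reduced to two short lemmas of linear algebra. The first is a dimension count, which identifies the inequalities of the region with rank conditions. The second says that these rank conditions allow the users to announce a spanning set of XORs within their budgets. No hypertree reduction, supermodularity or extreme point is needed, and secrecy follows from a symmetry. Both lemmas and the converse are proved in full. Beyond textbook facts, the only thing taken from the literature is that the fundamental partition is well defined, which the statement of the theorem presupposes.

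Several ingredients are known. Announcing XORs of overlapping edges is the scheme of~\cite{ZC}; it occurs in~\cite{CH} for a single key symbol and in~\cite{NYBNR,NN} for graphs. The second lemma is a form of Rado's theorem~\cite{Rado,Perfect}, which we prove in the manner of Halmos and Vaughan~\cite{HV}. For a one-bit key, it amounts to the description by Postnikov~\cite{Postnikov} and K\'alm\'an~\cite[Theorem~3.4]{Kalman} of the degree vectors of spanning trees in a bipartite graph. The converse inequality is that of~\cite{CMKZ}. Our contribution is the dimension count and the route through these ingredients that it opens.

Section~\ref{sec:problem} sets up the model, and Section~\ref{sec:prelim} collects the hypergraph notation. The theorem is stated in Section~\ref{sec:results} and proved in Section~\ref{sec:proofs}, with the two lemmas verified in the appendices. Section~\ref{sec:conclusion} comments on the scope of the argument.

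\section{Problem Formulation}
\label{sec:problem}

We use the model of~\cite{ZC}. Random variables are set in sans serif, their alphabets in italics, and logarithms are binary. We write $[n]:=\{1,\dots,n\}$, and $r(B):=\sum_{i\in B}r_i$ for any vector $r$.

Let $V$ be a finite set of at least two users, and let $\cH=(V,E,\xi)$ be a hypergraph in which edge $e\in E$ has the nonempty vertex set $\xi(e)\subseteq V$. An edge \emph{meets} $A\subseteq V$ if $\xi(e)\cap A\neq\emptyset$, and \emph{lies inside} $A$ if $\xi(e)\subseteq A$.

\begin{definition}
$\cH$ is \emph{connected} if, for each nonempty $A\subsetneq V$, some edge meets both $A$ and $V\setminus A$. It is a \emph{minimally connected hypergraph (MCH)} if it is connected and the deletion of any one edge destroys this property.
\end{definition}

\begin{definition}
An \emph{MCH source} consists of an MCH $\cH$ and independent random variables $\sX_e$, $e\in E$, where $\sX_e$ is a uniform string of $w(e)\geq1$ bits. User $i$ observes
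\[
\sZ_i:=(\sX_e\mid i\in\xi(e)).
\]
We put $\wmin:=\min_{e\in E}w(e)$.
\end{definition}

In a protocol of block length $n$, user $i$ holds $n$ i.i.d.\ samples $\sZ_i^n$ and a private random variable $\sU_i$. The $\sU_i$ are independent of each other and of the source. The users broadcast finitely many messages in a fixed order. Each message of user $i$ is a function of $\sU_i$, $\sZ_i^n$ and the earlier messages. Let $\sF_i$ collect the messages of user $i$, and let $\sF$ collect all messages. The discussion is \emph{non-interactive} if no message depends on earlier ones, and \emph{linear} if all message functions are linear.

The key $\sK$ must satisfy, for some decoders $\psi_i$,
\begin{align}
\Pr\{\exists i\in V:\ \psi_i(\sU_i,\sZ_i^n,\sF)\neq\sK\}&\leq\epsilon_n,\label{eq:recover}\\
\log|K|-H(\sK|\sF)&\leq n\delta_n.\label{eq:secrecy}
\end{align}
The case $\epsilon_n=\delta_n=0$ is called \emph{zero error and perfect secrecy}. A nonnegative tuple $(\rK,r_V)$ is \emph{achievable} if some sequence of protocols has $\epsilon_n,\delta_n\to0$ and
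\[
\liminf_{n\to\infty}\frac{\log|K|}{n}\geq\rK,\qquad
\limsup_{n\to\infty}\frac{\log|F_i|}{n}\leq r_i
\]
for all $i\in V$. The achievable tuples form the region $\mathscr{R}$. The largest $\rK$ achievable with $r(V)\leq R$ is denoted by $\CS(R)$, and its limit as $R\to\infty$ by $\CS(\infty)$.

\section{Preliminaries}
\label{sec:prelim}

For $B\subseteq V$, let $\cH/B$ be obtained by erasing the vertices of $B$ from $V$ and from every edge, and dropping the edges that become empty. Its number of connected components is $\kappa(\cH/B)$. Let $d(A)$ be the number of edges of $\cH$ that meet $A$. Since $\cH$ is connected and $|V|\geq2$, every vertex belongs to an edge.

\begin{definition}
A partition $\cP$ of $V$ with $|\cP|\geq2$ is \emph{optimal} if it minimizes
\begin{equation}
\frac{\sum_{C\in\cP}d(C)-|E|}{|\cP|-1}\label{eq:ratio}
\end{equation}
among such partitions. The \emph{fundamental partition} $\cP^*$ is the optimal partition that refines every optimal partition.\footnote{One exists for every hypergraph by~\cite[Theorem~5.2]{MMI}.}
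\end{definition}

For $e\in E$, let $\cP_e$ be the partition of $V$ into the connected components left when the edge $e$ is deleted. Minimal connectivity will be used only through the following fact:
\begin{equation}
\parbox{0.8\linewidth}{$\cP_e$ has at least two parts, $e$ meets all of them, and every other edge meets exactly one.}\label{eq:Pe}
\end{equation}
Here $e$ meets every part because a part that it missed would be cut off from the rest already in $\cH$.

\section{Main Results}
\label{sec:results}

The following is~\cite[Theorem~4.1]{ZC}, with the block lengths made explicit.

\begin{theorem}
\label{thm:main}
For an MCH source, $\mathscr{R}$ is the set of nonnegative tuples $(\rK,r_V)$ such that
\begin{align}
\rK&\leq\wmin,\label{eq:cap}\\
r(B)&\geq[\kappa(\cH/B)-1]\rK\quad\forall B\subseteq C\in\cP^*.\label{eq:region}
\end{align}
Moreover, for every such tuple, every $n\geq1$ and every edge $e_0$, there is a protocol with zero error and perfect secrecy that uses linear non-interactive discussion and no private randomization, and in which
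\begin{enumerate}
\item[(i)] the key consists of $\lfloor n\rK\rfloor$ bits of $\sX_{e_0}^n$;
\item[(ii)] user $i$ sends at most $\lceil nr_i\rceil$ bits;
\item[(iii)] the samples are processed separately, so that the protocol is a concatenation of $n$ protocols of block length one.
\end{enumerate}
\end{theorem}

Taking the $r_i$ large shows that $\CS(\infty)=\wmin$, which is~\cite[Proposition~4.1]{ZC}. By (i) and (ii), every integer tuple of $\mathscr{R}$ is met exactly with $n=1$, and every rational tuple is met exactly at a finite $n$. Item (iii) is the sense in which block length one suffices for all tuples. In~\cite{ZC} too, general tuples are reached by time sharing among single-sample protocols. The next example shows that this cannot be avoided.

\begin{example}
\label{ex:triangle}
Take the MCH of~\cite{ZC} with $V=[6]$ and edges $a,b,c$ on $\{1,2,4\}$, $\{2,3,5\}$, $\{1,3,6\}$, each carrying one bit. Here $\cP^*=\{\{1,2,3\},\{4\},\{5\},\{6\}\}$. The region is given by $\rK\leq1$, by $r_1+r_2+r_3\geq2\rK$, and by $r_i+r_j\geq\rK$ for distinct $i,j\in[3]$.

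Consider $\rK=1$ and $r_V=(\frac23,\frac23,\frac23,0,0,0)$. With $n=1$, these budgets force silence, and users $4$ and $5$ have nothing in common. With $n=3$, let user $t$ be silent in sample $t$ while the other two users in $[3]$ each announce the XOR of their two bits. Everyone then learns the key $\sX_a^3$.
\end{example}

The trade-off for the total rate, \cite[Theorem~4.2]{ZC}, also follows.

\begin{corollary}
\label{cor:total}
The least total discussion rate for a key rate $\rK\leq\wmin$ is $(|E|-1)\rK$. Hence, for $|E|\geq2$,
\[
\CS(R)=\min\left\{\frac{R}{|E|-1},\,\wmin\right\}.
\]
\end{corollary}

\section{Proofs}
\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:main}: Converse}

Both \eqref{eq:cap} and \eqref{eq:region} are instances of one inequality. It is equivalent to~\cite[Theorem~4.1]{CMKZ}, and we prove it directly.

\begin{proposition}
\label{pro:converse}
Let $V$ be the disjoint union of $B$ and nonempty sets $A_1,\dots,A_q$, where $q\geq2$. Every achievable tuple satisfies $(q-1)\rK\leq r(B)+\Delta$, where
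\[
\Delta:=\sum_{j=2}^q I(\sZ_{A_j}\wedge\sZ_{A_1\cup\dots\cup A_{j-1}}).
\]
\end{proposition}

\begin{IEEEproof}
Put $\sY_j:=(\sU_{A_j},\sZ_{A_j}^n)$ and $\sY^j:=(\sY_1,\dots,\sY_j)$. By the chain rule and the independence of the $\sU_i$,
\begin{align}
&\sum_j I(\sY_j\wedge\sF,\sK)\notag\\
&\quad\leq\sum_j\bigl[I(\sY_j\wedge\sY^{j-1})+I(\sY_j\wedge\sF,\sK|\sY^{j-1})\bigr]\notag\\
&\quad=n\Delta+I(\sY^q\wedge\sF,\sK)\notag\\
&\quad\leq n\Delta+H(\sF)+H(\sK|\sF).\label{eq:upper}
\end{align}

Next, list the messages as $\sM_1,\sM_2,\dots$ in the order sent, so that $H(\sF)=\sum_sH(\sM_s|\sM^{s-1})$. A message sent from $A_j$ is a function of $(\sY_j,\sM^{s-1})$, so its term equals $I(\sY_j\wedge\sM_s|\sM^{s-1})$. The terms of $A_j$ therefore add up to at most $I(\sY_j\wedge\sF)$. The terms of a user $i\in B$ add up to at most $H(\sF_i)$. Thus
\begin{equation}
\sum_jI(\sY_j\wedge\sF)\geq H(\sF)-\sum_{i\in B}\log|F_i|.\label{eq:lower1}
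\end{equation}
By \eqref{eq:recover} and Fano's inequality, for each $j$,
\begin{equation}
I(\sY_j\wedge\sK|\sF)\geq H(\sK|\sF)-1-\epsilon_n\log|K|.\label{eq:lower2}
\end{equation}

Add \eqref{eq:lower1} and the $q$ inequalities \eqref{eq:lower2}, compare with \eqref{eq:upper}, and apply \eqref{eq:secrecy}. The result is
\begin{multline*}
(q-1-q\epsilon_n)\log|K|\\
\leq n\Delta+\sum_{i\in B}\log|F_i|+(q-1)n\delta_n+q.
\end{multline*}
Divide by $n$ and let $n\to\infty$.
\end{IEEEproof}

For \eqref{eq:cap}, fix $e\in E$. Take $B=\emptyset$, let $A_1$ be a part of $\cP_e$, and let $A_2:=V\setminus A_1$. By \eqref{eq:Pe}, $e$ is the only edge that meets both sets, so $\rK\leq\Delta=w(e)$.

For \eqref{eq:region}, we may assume $\kappa(\cH/B)\geq2$. Let $A_1,\dots,A_q$ be the components of $\cH/B$. No edge meets two of them, so $\Delta=0$ and \eqref{eq:region} follows.

\subsection{Proof of Theorem~\ref{thm:main}: Achievability}

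Identify each edge with its unit vector in $\FF^E$. For $i\in V$ and $A,B\subseteq V$, define
\begin{align*}
S_i&:=\{e+f\mid e\neq f,\ i\in\xi(e)\cap\xi(f)\},\\
D(A)&:=\operatorname{span}\textstyle\bigcup_{i\in A}S_i,\\
g(B)&:=\dim D(V)-\dim D(V\setminus B).
\end{align*}
The vectors in $S_i$ stand for XORs that user $i$ can announce, and $g(B)$ counts the dimensions that only users in $B$ can supply. The first lemma relates $g$ to \eqref{eq:region}.

\begin{lemma}
\label{lem:dimension}
For an MCH, $D(V)$ is the space of all even-weight vectors in $\FF^E$, and
\begin{equation}
g(B)=\sum_{C\in\cP^*}[\kappa(\cH/(B\cap C))-1]\quad\forall B\subseteq V.\label{eq:g}
\end{equation}
\end{lemma}

The proof is in Appendix~\ref{app:dimension}. In Example~\ref{ex:triangle}, users $1,2,3$ own the vectors $a+c$, $a+b$, $b+c$, and the other users own none. Any two of these vectors span $D(V)$, so $g(\{1\})=0$, $g(\{1,2\})=1$ and $g(\{1,2,3\})=2$.

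The second lemma, the deficiency form of Rado's theorem~\cite{Rado,Perfect}, turns rank conditions into a choice of messages.

\begin{lemma}
\label{lem:rado}
Let $(Q_i\mid i\in J)$ be a finite family of finite sets of vectors, and let $\rho(A)$ be the dimension of the span of $\bigcup_{i\in A}Q_i$. Suppose that integers $m_i\geq0$ satisfy
\begin{equation}
m(B)+\rho(J\setminus B)\geq\rho(J)\quad\forall B\subseteq J.\label{eq:hall}
\end{equation}
Then there are $T_i\subseteq Q_i$ with $|T_i|\leq m_i$ such that $\bigcup_iT_i$ and $\bigcup_iQ_i$ have the same span.
\end{lemma}

The proof is in Appendix~\ref{app:rado}.

Now fix a nonnegative tuple satisfying \eqref{eq:cap} and \eqref{eq:region}, a block length $n$, and an edge $e_0$. Put $k:=\lfloor n\rK\rfloor$ and $m_i:=\lceil nr_i\rceil$. For any $B\subseteq V$, sum \eqref{eq:region} over the sets $B\cap C$, $C\in\cP^*$. By \eqref{eq:g}, this gives $r(B)\geq g(B)\rK$, and so
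\begin{equation}
m(B)\geq k\,g(B)\quad\forall B\subseteq V.\label{eq:budget}
\end{equation}

\emph{Discussion:} A \emph{position} is a pair $(t,s)\in[n]\times[\wmin]$, and refers to the $s$th bit of the $t$th sample of an edge. By \eqref{eq:cap}, we can choose $k$ distinct positions. Number them $p=1,\dots,k$, and let $\sX_{e,p}$ be the bit of edge $e$ in position $p$.

In $(\FF^E)^k$, let $Q_i$ consist of the vectors that have an element of $S_i$ in one block and zero in the others. The vector with $e+f$ in block $p$ represents the bit $\sX_{e,p}\oplus\sX_{f,p}$, which user $i$ can compute. For this family, $\rho(A)=k\dim D(A)$, so \eqref{eq:budget} is exactly \eqref{eq:hall} with $J=V$. Take the sets $T_i$ from Lemma~\ref{lem:rado}, and let user $i$ announce the bits represented by $T_i$. The key is
\[
\sK:=(\sX_{e_0,p}\mid p\in[k]).
\]
This discussion is linear and non-interactive, uses no private randomization, and satisfies (i) and (ii).

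\emph{Recovery:} The announced vectors span $D(V)^k$, and each is supported on one block. Hence those in block $p$ span $D(V)$. By Lemma~\ref{lem:dimension}, the messages for position $p$ determine $\sX_{e,p}\oplus\sX_{e_0,p}$ for every edge $e$. Each user observes some edge $e$, and so recovers $\sX_{e_0,p}$ without error. Since both encoding and decoding treat each position on its own, grouping the positions by sample gives (iii).

\emph{Secrecy:} For $u\in\FF^k$, add $u_p$ to $\sX_{e,p}$ for all $e$ and $p$. This preserves the distribution of the source, leaves $\sF$ unchanged, and turns $\sK$ into $\sK\oplus u$. Thus $(\sF,\sK\oplus u)$ has the same distribution for every $u$, which means that $\sK$ is uniform and independent of $\sF$.

Finally, $k/n\to\rK$ and $m_i/n\to r_i$, so the tuple is achievable. \hfill\IEEEQED

\subsection{Proof of Corollary~\ref{cor:total}}

As shown above, every achievable tuple has $r(V)\geq g(V)\rK=(|E|-1)\rK$. For equality, pick a basis of $D(V)$ from $\bigcup_iS_i$, and assign each basis vector to one user who owns it. If user $i$ receives $x_i$ vectors, then $x(V)=|E|-1$ and $x(V\setminus B)\leq\dim D(V\setminus B)$, so $x(B)\geq g(B)$. By \eqref{eq:g}, the rates $r_i:=x_i\rK$ satisfy \eqref{eq:region}. \hfill\IEEEQED

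\section{Conclusion}
\label{sec:conclusion}

The inequalities of Zhou and Chan are the rank conditions under which the users can span all pairwise sums of edges within their budgets. The fundamental partition appears because the space of these sums is a direct sum over its parts.

The protocol itself needs only connectivity. For any connected hypergraph, it achieves all tuples with $\rK\leq\wmin$ and $r(B)\geq g(B)\rK$ for every $B\subseteq V$. Without minimal connectivity, this inner bound can be loose. For the PIN on a triangle, it spends two public bits per key bit, although one suffices if an edge is ignored.

\appendices
\renewcommand{\theequation}{\thesection.\arabic{equation}}

\section{Proof of Lemma~\ref{lem:dimension}}
\label{app:dimension}

A vector $x\in\FF^E$ is orthogonal to $D(V\setminus B)$ iff $x_e=x_f$ whenever $e$ and $f$ share a vertex outside $B$. Such a vector is specified by one free bit for each component of $\cH/B$, namely its common value on the edges meeting that component, and one free bit for each edge inside $B$. Hence
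\[
|E|-\dim D(V\setminus B)=\kappa(\cH/B)+|\{e\mid\xi(e)\subseteq B\}|.
\]
For $B=\emptyset$, this gives $\dim D(V)=|E|-1$. All generators have even weight, so the first claim follows. We also obtain
\begin{equation}
g(B)=\kappa(\cH/B)-1\quad\text{if no edge lies inside $B$.}\label{eq:gk}
\end{equation}

For nonempty $C\subseteq V$, the vectors of $D(C)$ have even weight and are supported on the $d(C)\geq1$ edges that meet $C$. So every partition $\cP$ of $V$ satisfies
\begin{equation}
|E|-1=\dim D(V)\leq\sum_{C\in\cP}\dim D(C)\leq\sum_{C\in\cP}[d(C)-1].\label{eq:chain}
\end{equation}
Comparing the two ends shows that the ratio \eqref{eq:ratio} is at least $1$, and that it equals $1$ iff equality holds throughout \eqref{eq:chain}. By \eqref{eq:Pe}, $\sum_{C\in\cP_e}d(C)=|E|-1+|\cP_e|$, so the ratio equals $1$ for every $\cP_e$. The minimum is therefore $1$, and every $\cP_e$ is optimal. This has two consequences.
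\begin{enumerate}
\item[(a)] Equality holds throughout \eqref{eq:chain} for $\cP^*$, so
\[
D(V)=\bigoplus_{C\in\cP^*}D(C).
\]
\item[(b)] No edge $e$ lies inside a part of $\cP^*$, because $\cP^*$ refines $\cP_e$ and $e$ meets at least two parts of $\cP_e$.
\end{enumerate}

By (a), the subspace $D(V\setminus B)$ is the direct sum of the spaces $D(C\setminus B)\subseteq D(C)$. Thus
\[
g(B)=\sum_{C\in\cP^*}[\dim D(C)-\dim D(C\setminus B)].
\]
The same formula with $B\cap C$ in place of $B$ shows that the term indexed by $C$ is $g(B\cap C)$. By (b) and \eqref{eq:gk}, it equals $\kappa(\cH/(B\cap C))-1$. This is \eqref{eq:g}. \hfill\IEEEQED

\section{Proof of Lemma~\ref{lem:rado}}
\label{app:rado}

We use induction on $|J|+\rho(J)$. If $\rho(J)=0$, take every $T_i$ empty. If $|J|=1$, take a basis from the single set, which \eqref{eq:hall} with $B=J$ permits. Otherwise there are two cases. Whenever we pass to a quotient space, the selected vectors are lifted back to the original sets $Q_i$.

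\underline{Case 1:} Equality holds in \eqref{eq:hall} for some $B_0\neq\emptyset,J$. Put $A:=J\setminus B_0$, and let $W$ be the span of $\bigcup_{i\in A}Q_i$. For $B\subseteq A$, subtract the equality for $B_0$ from the inequality for $B_0\cup B$ to get
\[
m(B)+\rho(A\setminus B)\geq\rho(A).
\]
By induction, the indices in $A$ can span $W$ within their budgets. Modulo $W$, the family indexed by $B_0$ has the rank function $A'\mapsto\rho(A\cup A')-\rho(A)$. Its hypothesis is \eqref{eq:hall} for $B\subseteq B_0$, with $\rho(A)$ subtracted from both sides. By induction, the indices in $B_0$ can span the whole space modulo $W$. The two selections together span the whole space.

\underline{Case 2:} The inequality \eqref{eq:hall} is strict for all $B\neq\emptyset,J$. Choose an index $i$ and a nonzero $v\in Q_i$. Strictness for $B=\{i\}$ gives $m_i\geq1$. Lower $m_i$ by one and pass to the quotient by $v$. The right side of \eqref{eq:hall} drops by one. The left side drops by exactly one for $B=\emptyset$ and $B=J$, and by at most two for every other $B$, where there was a slack of at least one. So \eqref{eq:hall} still holds. Apply the induction hypothesis and add $v$ to $T_i$. \hfill\IEEEQED

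\end{document}
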